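\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{defi}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rmk}{Remark}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\sP}{\mathsf P}
\newcommand{\one}{\mathbf 1}

\title{The exact growth threshold for consistent estimation\\ in Hilbertian linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We ask when the operator of a linear model between Hilbert spaces can be estimated consistently from dependent data. For martingale difference errors we construct a single principal components estimator that needs no tuning to the model. It is strongly consistent for all stationary ergodic regressors, without moment, mixing or spectral conditions on them, and for non-stationary regressors up to a sharp growth threshold. For the functional autoregressions with $E\|X_k\|^2=O(b_k)$, where $b_k$ is non-decreasing, a consistent estimator exists if and only if $\sum 1/b_k=\infty$. In particular, every contraction can be recovered from one trajectory, even if it is not compact and has infinitely many unit roots. In contrast to the finite dimensional case, polynomial growth can make estimation impossible.
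\end{abstract}

\section{Introduction}

Let $H_1$ and $H_2$ be Hilbert spaces, and suppose that we observe pairs $(X_k,Y_k)$ with
\begin{equation}\label{model}
Y_k=\Psi(X_k)+\varepsilon_k,\qquad k\ge1,
\end{equation}
where $\Psi:H_1\to H_2$ is an unknown bounded linear operator. This covers functional linear regression and, with $Y_k=X_{k+1}$, the autoregressive Hilbertian model ARH(1) of Bosq \cite{bosq}. Our subject is the basic question about \eqref{model}: under which assumptions can $\Psi$ be recovered at all?

H\"ormann and Kidzi\'nski \cite{hk} took up this question for the principal components (PC) estimator. They removed the customary conditions on the decay of the eigenvalues and proved convergence in probability for stationary, $L^4$--$m$--approximable data. They also explained why the ergodic theorem does not suffice for their approach: it gives no rate against which the truncation level could be calibrated. Rates of convergence are known for independent or stationary data under regularity conditions; see \cite{hh,cm,mms} for regression and \cite{cp,mr} for autoregression. Less is known without stationarity. Inference for functional time series with unit roots has been developed for finitely many stochastic trends \cite{ckp,hp,seo}; see \cite{bss,fp} for the representation theory. Chen, Li and Zhang \cite{clz} prove consistency of an online kernel method for non-stationary data, assuming bounded regressors, persistent excitation and a slowly varying regularization path. Self-normalized error bounds for sequentially dependent designs are given in \cite{ay,oli}.

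In finite dimension the benchmark is the theorem of Lai and Wei \cite{lw}. For martingale difference errors with bounded conditional moments of some order above two, least squares is strongly consistent if the extreme eigenvalues of $\sum_{k\le n}X_k\otimes X_k$ satisfy $\lambda_{\min}\to\infty$ and $\log\lambda_{\max}=o(\lambda_{\min})$. Thus polynomial growth of well excited regressors does no harm. In infinite dimension $\lambda_{\min}=0$, and we shall see that the answer itself changes. Our contributions are the following.\medskip

\noindent
(i) If the errors are martingale differences with bounded second moments, {\em stationarity and ergodicity of the regressors are enough}. We apply the PC estimator to certain weighted sums of the observations and keep the components whose eigenvalue is at least one. No truncation rate has to be chosen. Convergence is almost sure, and it holds pointwise for every bounded $\Psi$ and in norm for every compact $\Psi$.\medskip

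\noindent
(ii) The same estimator works {\em without stationarity}. It is consistent for every non-degenerate ARH(1) process whose operator is power-bounded, or compact with spectral radius at most one. To our knowledge this is the first consistency theorem that covers all contractions, including unitary operators with continuous spectrum.\medskip

\noindent
(iii) We find {\em the exact limit of consistent estimation} in terms of the growth of the process. Over the ARH(1) models with $E\|X_k\|^2=O(b_k)$, consistency is attainable if and only if $\sum1/b_k=\infty$. Beyond this threshold no method can estimate even a single matrix entry of $\Psi$, although the initial value and the Gaussian innovation law are known.\medskip

Section~\ref{s:est} contains the assumptions, the estimator and the results. Section~\ref{s:concl} states what remains open, and Section~\ref{s:proofs} gives the proofs.

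\section{Estimation of $\Psi$}\label{s:est}

\subsection{Notation}

All Hilbert spaces are real and separable. We write $\|\cdot\|_\cL$ and $\|\cdot\|_\cS$ for the operator norm and the Hilbert--Schmidt norm, and $x\otimes y$ for the operator $v\mapsto\ip{x}{v}y$. For a positive operator $A$ we put $\|x\|_A^2=\ip{x}{Ax}$. Operators converge {\em strongly} if they converge at every vector. The following notion of consistency makes sense for all bounded operators.

\begin{defi}\label{def}
An estimator $\hat\Psi_n$ is strongly consistent if, with probability one, there are finite rank orthogonal projections $P_n$ such that $P_n\to I$ strongly and $\|\hat\Psi_n-\Psi P_n\|_\cS\to0$.
\end{defi}

This implies the usual forms of consistency. Almost surely, $\hat\Psi_n\to\Psi$ uniformly on compact sets, $\|\hat\Psi_n-\Psi\|_\cL\to0$ if $\Psi$ is compact, and $\|\hat\Psi_n-\Psi\|_\cS\to0$ if $\Psi$ is Hilbert--Schmidt. If the $X_k$ are tight, then the prediction error $\|\hat\Psi_n(X_{n+1})-\Psi(X_{n+1})\|$ tends to zero in probability.

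\subsection{Setup}

Our assumption on the errors allows feedback and conditional heteroscedasticity.\medskip

\noindent
{\bf (M):} {\em There is a filtration $\{\cF_k\}$ such that $X_k$ is $\cF_k$-measurable, $\varepsilon_k$ is $\cF_{k+1}$-measurable, $E(\varepsilon_k\mid\cF_k)=0$ and $\sigma^2=\sup_kE\|\varepsilon_k\|^2<\infty$.}\medskip

\noindent
For the regressors we consider two alternatives. The first is ergodicity.\medskip

\noindent
{\bf (E):} {\em The sequence $\{X_k\}$ is strictly stationary and ergodic, and $P(\ip{v}{X_1}\ne0)>0$ for all $v\ne0$.}\medskip

\noindent
The second consists of a non-degeneracy condition and a growth condition.\medskip

\noindent
{\bf (N):} {\em For every $v\ne0$ there are $\delta,q>0$ and an integer $L\ge1$ such that
$$P\big(|\ip{z}{X_k}|\ge\delta\mid\cF_{k-L}\big)\ge q\quad\text{a.s.}$$
for all $k>L$ and all $\cF_{k-L}$-measurable $z$ with $\|z-v\|\le\delta$.}\medskip

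\noindent
{\bf (G):} {\em At least one of the following holds.
\begin{itemize}
\item[{\bf (G1)}] $E\|X_k\|^2\le b_k$ for a positive non-decreasing sequence with $\sum1/b_k=\infty$.
\item[{\bf (G2)}] $\liminf_n(\log n)^{-1}\log\det\big(I+\sum_{k\le n}k^{-2}X_k\otimes X_k\big)<\infty$ a.s.
\end{itemize}}

Condition (N) is a qualitative relative of the small-ball condition of Simchowitz et al.\ \cite{smtjr}. No uniformity in $v$ is required. Condition (G2) permits polynomial growth of any degree in finitely many directions, combined with linear growth of the second moment in the others.

By an {\em ARH(1) model} we mean the recursion
\begin{equation}\label{arh}
X_{k+1}=\Psi(X_k)+\varepsilon_k,\qquad k\ge1,
\end{equation}
in a Hilbert space $H$. The $\varepsilon_k$ are i.i.d., centered, square integrable and independent of $X_1$. Let $\Gamma$ be their covariance operator. We call the model {\em non-degenerate} if the spaces $\Psi^j(\mathrm{Im}\,\Gamma)$, $j\ge0$, span a dense subspace of $H$. This is the usual controllability condition, and it holds whenever $\Gamma$ is injective. Non-degenerate ARH(1) models satisfy (M) and (N) by Lemma~\ref{l:arh} below.

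\subsection{The estimator}\label{s:estimator}

A weighted sum of observations satisfies \eqref{model} again. We look for weighted sums whose errors are {\em square summable}, while their regressors still carry infinite information about every direction. For such a sample a constant eigenvalue cut-off is sufficient. The weights must not look into the future, and we generate them recursively.

Fix a countable dense set $D\subset H_1$. Fix also a sequence $(u_t,\delta_t)_{t\ge1}$ in $D\times\{1,\frac12,\frac13,\ldots\}$ that takes each value in this set infinitely often. Let $\chi(p)=\max\{-1,\min\{p,1\}\}$. For every $t$ we start a {\em run} at time $s=t^2$. It is defined by $A_s=I$, $z_s=u_t$ and, for $k>s$,
\begin{equation}\label{run}
\begin{gathered}
w_k=\frac{\chi(\ip{z_{k-1}}{X_k})}{k+\ip{X_k}{A_{k-1}^{-1}X_k}},\qquad
A_k=A_{k-1}+k^{-2}X_k\otimes X_k,\\
z_k=A_k^{-1}\Big(u_t-\sum_{s<j\le k}w_jX_j\Big).
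\end{gathered}
\end{equation}
The dependence of these quantities on $t$ is suppressed. The run stops at
$$\tau_t=\inf\{k>s:\|z_k-u_t\|>\delta_t\}.$$
If $\tau_t<\infty$, it delivers the pair
$$\big(X^{[t]},Y^{[t]}\big)=\sum_{s<k\le\tau_t}w_k\,(X_k,Y_k).$$
The {\em weighted sample} at time $n$ consists of the pairs $(X_k/k,Y_k/k)$ with $k\le n$ and the pairs $(X^{[t]},Y^{[t]})$ with $\tau_t\le n$. Denote its members by $(x_i,y_i)$, $i\in\cJ_n$, and set
$$\tilde C_n=\sum_{i\in\cJ_n}x_i\otimes x_i,\qquad\tilde\Delta_n=\sum_{i\in\cJ_n}x_i\otimes y_i.$$
With $(\tilde\lambda_j,\tilde v_j)$ the eigenvalues and orthonormal eigenvectors of $\tilde C_n$, our estimator is
\begin{equation}\label{est}
\hat\Psi_n(x)=\sum_{j:\,\tilde\lambda_j\ge1}\frac{\tilde\Delta_n(\tilde v_j)}{\tilde\lambda_j}\ip{\tilde v_j}{x}.
\end{equation}

Formula \eqref{est} is the PC estimator of \cite{bosq,hk}, applied to the weighted sample. Building adapted weights that approximate a target vector is the idea of the decorrelation method of Deshpande et al.\ \cite{dmst} in finite dimension. Normalized gradient steps as in \eqref{run} are familiar from adaptive control \cite{grc}. The new ingredients are the stopping rule and the reduction to square summable errors.

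\subsection{Consistency results}

\begin{thm}\label{t:main}
Let $\Psi$ be bounded and let {\rm(M)} hold. Assume either {\rm(E)}, or {\rm(N)} and {\rm(G)}. Then the estimator \eqref{est} is strongly consistent.
\end{thm}

\begin{rmk}\label{r:sub}
If the regressors lie in a closed subspace $H_0$, known or not, it suffices to require {\rm(E)} or {\rm(N)} for $v\in H_0\setminus\{0\}$. The same proof then gives the conclusion for the restriction of $\Psi$ to $H_0$.
\end{rmk}

The growth condition (G1) is not an artifact of the estimator. Let $H$ be infinite dimensional and let $b=(b_k)$ be positive and non-decreasing. Denote by $\cA(b)$ the class of non-degenerate ARH(1) models in $H$ with a non-random initial value and $E\|X_k\|^2=O(b_k)$.

\begin{thm}\label{t:sharp}
\begin{itemize}
\item[\rm(a)] If $\sum1/b_k=\infty$, then \eqref{est} is strongly consistent for every model in $\cA(b)$.
\item[\rm(b)] If $\sum1/b_k<\infty$, then there are $x\in H$ and a unit vector $e$ with the following property. No estimator of $\ip{\Psi e}{e}$ is consistent in probability for all those models in $\cA(b)$ that have $X_1=x$, innovations $\varepsilon_k=\xi_ke$ with standard normal $\xi_k$, and $\|\Psi^k\|_\cL=O(k^2)$.
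\end{itemize}
\end{thm}

For instance, growth of order $k\log k$ is admissible, and growth of order $k(\log k)^{1+\eta}$ is not, for any $\eta>0$. The operators in (b) have spectral radius at most one, and their powers grow no faster than those of a $3\times3$ Jordan block. The obstruction is that a growing process which keeps moving into new directions converts the square summable entries of one row of $\Psi$ into a forcing term of constant size. This term can imitate noise with a prescribed autocorrelation.

Two short complements describe the role of the remaining assumptions. In \cite{hk} the errors are only required to be white noise orthogonal to the regressor, which is weaker than (M). For such errors, some condition beyond ergodicity and second moments is indispensable, whatever the estimator.

\begin{prop}\label{p:white}
Let $H_1=\ell^2$ and $H_2=\mathbb R$. Consider the models \eqref{model} in which $\{(X_k,Y_k)\}$ is centered, bounded, stationary and ergodic, the errors are uncorrelated, and $E\varepsilon_lX_k=0$ for all $k,l$. No sequence of statistics $\hat m_n$, based on $(X_k,Y_k)_{k\le n}$ and $X_{n+1}$, satisfies $\hat m_n-\Psi(X_{n+1})\to0$ in probability in all these models. The same is true if ``bounded, stationary and ergodic'' is replaced by ``i.i.d.\ and square integrable''.
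\end{prop}

The proof is a diagonal argument of the kind used by Adams and Nobel \cite{an} and Nobel \cite{nobel} in nonparametric estimation.

For a single fixed design, on the other hand, the weights may depend on the whole design, and no growth condition is needed.

\begin{prop}\label{p:fixed}
Let the $X_k$ be non-random. Consider all bounded $\Psi$ and all centered errors with $\sup_kE\|\varepsilon_k\|^2<\infty$ and $E\ip{\varepsilon_k}{\varepsilon_l}=0$ for $k\ne l$. A strongly consistent estimator exists if and only if $\sum_k\ip{v}{X_k}^2=\infty$ for all $v\ne0$.
\end{prop}

This condition goes back to Lai, Robbins and Wei \cite{lrw} in finite dimension, and to Li \cite{li} for the estimation in probability of linear functionals of an infinite dimensional parameter. Proposition~\ref{p:fixed} gives almost sure convergence in the sense of Definition~\ref{def}.

\subsection{Applications to functional time series}

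\subsubsection{FAR(1)}

\begin{cor}\label{c:far}
Consider a non-degenerate ARH(1) model with an arbitrary initial value. The estimator \eqref{est} is strongly consistent in each of the following cases.
\begin{itemize}
\item[\rm(a)] $\sup_k\|\Psi^k\|_\cL<\infty$; in particular, $\|\Psi\|_\cL\le1$.
\item[\rm(b)] Some power of $\Psi$ is compact and the spectral radius of $\Psi$ is at most one.
\item[\rm(c)] $\|\Psi^k\|_\cL$ grows at most polynomially, and $\sup_k\|(I-Q)\Psi^k\|_\cL<\infty$ for some finite rank orthogonal projection $Q$.
\end{itemize}
\end{cor}

Case (a) contains the functional random walk and sampled conservative evolution equations with additive noise. Case (b) contains cointegrated autoregressions with compact operator, of any order of integration. Neither the case nor the number of unit roots has to be known. By stacking lags, (b) also covers non-explosive autoregressions of order $p$ with compact coefficients and injective $\Gamma$, since the $p$-th power of the companion operator is compact. Theorem~\ref{t:sharp}(b) shows that the second condition in (c) cannot be dropped.

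\subsubsection{FARCH(1)}

In the functional ARCH model \cite{hhr}, the conditional mean of the squared curve $y_{k+1}^2$ given the past is an affine function of $y_k^2$. Put $X_k=(1,y_k^2)\in\mathbb R\oplus L^2[0,1]$ and $Y_k=y_{k+1}^2$. Then (M) holds for every stationary ergodic solution with $E\|y_k^2\|^2<\infty$. Theorem~\ref{t:main} and Remark~\ref{r:sub} give strongly consistent estimation of the intercept and the ARCH operator jointly, on the closed span of the support of $X_1$. The approach of \cite{hk} needs $L^4$--$m$--approximability of the squared curves.

\section{Conclusion}\label{s:concl}

With martingale difference errors, consistent estimation in Hilbertian linear models requires neither mixing nor stationarity nor conditions on the spectrum of a covariance operator. What limits it is the growth of the regressors, and the threshold $\sum1/b_k=\infty$ is exact.

Our estimator is designed to locate this boundary. We claim no rate of convergence for it and have not studied its finite sample behaviour. The counterexample behind Theorem~\ref{t:sharp}(b) uses a non-zero initial value and innovations of rank one. We do not know whether the threshold moves if $X_1=0$ or if $\Gamma$ is required to be injective.

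\section{Proofs}\label{s:proofs}

\subsection{Proof of Theorem~\ref{t:main}}

The first two lemmas are deterministic.

\begin{lem}\label{l:red}
Let $\cJ_n$ be finite sets increasing to $\cJ$, and let $y_i=\Psi(x_i)+\eta_i$ for $i\in\cJ$. Suppose that
\begin{equation}\label{two}
\sum_{i\in\cJ}\|\eta_i\|^2<\infty\qquad\text{and}\qquad\sum_{i\in\cJ}\ip{v}{x_i}^2=\infty\quad\text{for all }v\ne0.
\end{equation}
Then $(I+\tilde C_n)^{-1}\to0$ strongly. Moreover, the projections $P_n=\one_{[1,\infty)}(\tilde C_n)$ converge strongly to $I$, and \eqref{est} satisfies $\|\hat\Psi_n-\Psi P_n\|_\cS\to0$.
\end{lem}

\begin{proof}
The positive operators $B_n=(I+\tilde C_n)^{-1}$ decrease, so they have a strong limit $B$. For $m\le n$,
$$\ip{B_nx}{\tilde C_mB_nx}\le\ip{B_nx}{(I+\tilde C_n)B_nx}\le\|x\|^2.$$
Letting $n\to\infty$ and then $m\to\infty$ gives $\sum_i\ip{Bx}{x_i}^2\le\|x\|^2$. Hence $B=0$.

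Let $D_n=g(\tilde C_n)$, where $g(\lambda)=1/\lambda$ for $\lambda\ge1$ and $g(\lambda)=0$ otherwise. Since $I-P_n\le2B_n$ and $D_n^2\le D_n\le2B_n$, both $I-P_n$ and $D_n$ tend to zero strongly. Define $N_n:H_1\to\ell^2(\cJ)$ and $\Lambda:\ell^2(\cJ)\to H_2$ by
$$N_nx=\big(\ip{D_nx_i}{x}\one\{i\in\cJ_n\}\big)_{i\in\cJ},\qquad\Lambda a=\sum_ia_i\eta_i.$$
Then $\hat\Psi_n=\tilde\Delta_nD_n=\Psi P_n+\Lambda N_n$, and $\Lambda$ is Hilbert--Schmidt by \eqref{two}. We have $N_n^*N_n=D_n\tilde C_nD_n=D_n\le I$. For large $n$, the operator $N_n^*$ maps the $i$-th unit vector to $D_nx_i$, which tends to zero. Thus $N_n^*\to0$ strongly, and $\|\Lambda N_n\|_\cS=\|N_n^*\Lambda^*\|_\cS\to0$ by dominated convergence.
\end{proof}

Now fix a run, write $u=u_t$, and continue the recursion \eqref{run} for all $k>s$, regardless of stopping. Put
$$p_k=\ip{z_{k-1}}{X_k},\qquad h_k=\ip{X_k}{A_{k-1}^{-1}X_k},\qquad r_k=A_kz_k=u-\sum_{s<j\le k}w_jX_j.$$

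\begin{lem}\label{l:energy}
We have
\begin{equation}\label{energy}
\sum_{k>s}\frac{\min\{|p_k|,p_k^2\}}{k+h_k}\le\|u\|^2,\qquad
\sum_{k>s}\|z_k-z_{k-1}\|^2_{A_{k-1}}\le\|u\|^2.
\end{equation}
Furthermore, for all $v\in H_1$ and $k\ge s$,
\begin{equation}\label{key}
\|z_k-v\|^2\le\|u-v\|^2+2\ip{v}{u-r_k}+\sum_{s<j\le k}j^{-2}\ip{v}{X_j}^2.
\end{equation}
\end{lem}

\begin{proof}
Fix $k$ and abbreviate $p=p_k$, $h=h_k$, $c=k^{-2}$. We can write $w_k=\gamma p$ with $\gamma\ge0$ and $\gamma h\le1$. Then $A_k(z_k-z_{k-1})=-(\gamma+c)pX_k$. Since $A_k^{-1}X_k=A_{k-1}^{-1}X_k/(1+ch)$, it follows that
$$z_k=z_{k-1}-\rho\,p\,A_{k-1}^{-1}X_k,\qquad\rho=\frac{\gamma+c}{1+ch}.$$
From $\gamma h\le1$ we get $\rho\ge\gamma$ and $\rho h\le1$. The non-negative numbers $\phi_k=\|z_k\|_{A_k}^2=\ip{z_k}{r_k}$ therefore satisfy
$$\phi_k=\ip{z_{k-1}-\rho pA_{k-1}^{-1}X_k}{r_{k-1}-\gamma pX_k}
=\phi_{k-1}-\rho p^2-\gamma(1-\rho h)p^2\le\phi_{k-1}-\rho p^2.$$
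Both $w_kp_k=\gamma p^2$ and $\|z_k-z_{k-1}\|^2_{A_{k-1}}=\rho^2p^2h$ are at most $\rho p^2$. Summing over $k$ and using $\phi_s=\|u\|^2$ proves \eqref{energy}. Finally,
$$\|z_k-v\|^2\le\|z_k-v\|_{A_k}^2=\phi_k-2\ip{v}{r_k}+\|v\|^2+\sum_{s<j\le k}j^{-2}\ip{v}{X_j}^2,$$
and $\phi_k\le\|u\|^2$ gives \eqref{key}.
\end{proof}

The assumptions on the regressors are used only in the next lemma.

\begin{lem}\label{l:stop}
Under the assumptions of Theorem~\ref{t:main}, for every $v\ne0$ there is $\delta>0$ such that $\tau_t<\infty$ a.s.\ whenever $\|u_t-v\|+\delta_t\le\delta$.
\end{lem}

\begin{proof}
Under (N), take $\delta,q,L$ as in that assumption. Under (E), take $L=1$ and choose $\delta,T>0$ such that the event
\begin{equation}\label{ergevent}
\{\|X_k\|\le T,\ |\ip{v}{X_k}|\ge\delta(1+T)\}
\end{equation}
has positive probability. Fix a run with $\|u_t-v\|+\delta_t\le\delta$. Let $z'_k=z_k$ for $s\le k<\tau_t$, and $z'_k=u_t$ for $k\ge\tau_t$. Then $z'_k$ is $\cF_k$-measurable and $\|z'_k-v\|\le\delta$. For $k\ge s+L$ put
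$$E_k=\{|\ip{z'_{k-L}}{X_k}|\ge\delta\},\qquad g_k=\ip{X_k}{A_{k-L}^{-1}X_k},$$
so that $h_k\le g_k\le\|X_k\|^2$. All sums below are over $k\ge s+L$. We show that the series
\begin{equation}\label{series}
\sum_k\frac{\one_{E_k}}{k+g_k}
\end{equation}
converges on $\{\tau_t=\infty\}$ and diverges almost surely. This proves the lemma.\medskip

\noindent
{\em Convergence.} Let $\tau_t=\infty$, so that $z'_k=z_k$. The terms of \eqref{series} with $|p_k|\ge\delta/2$ have a finite sum by the first part of \eqref{energy}. If $E_k$ occurs and $|p_k|<\delta/2$, then $|\ip{z_{k-1}-z_{k-L}}{X_k}|\ge\delta/2$. The Cauchy--Schwarz inequality and the monotonicity of $A_j$ give
$$\frac{\delta^2}{4}\le g_k\|z_{k-1}-z_{k-L}\|^2_{A_{k-L}}\le g_kL\sum_{j=k-L+1}^{k-1}\|z_j-z_{j-1}\|^2_{A_{j-1}}.$$
By the second part of \eqref{energy}, the sum of $1/g_k$ over these $k$ is finite.\medskip

\noindent
{\em Divergence under} (E). On the event \eqref{ergevent}, $E_k$ occurs and $g_k\le T^2$. By the ergodic theorem this happens for a set of indices of positive density, so \eqref{series} diverges.\medskip

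\noindent
{\em Divergence under} (N) {\em and} (G). Let $\pi_k=1/(k+b_k)$ under (G1) and $\pi_k=1/k$ under (G2), and put $\Pi_n=\sum_{k\le n}\pi_k$. Then $\Pi_n\to\infty$. Under (G1) this follows from Cauchy's condensation test, because $2^j\pi_{2^j}\ge\frac12\min\{1,2^j/b_{2^j}\}$.

Along each residue class modulo $L$, the variables $\pi_k\Pi_k^{-1}(\one_{E_k}-P(E_k\mid\cF_{k-L}))$ are martingale differences. Their variances are bounded by the summable sequence $\pi_k/\Pi_k^2$. Martingale convergence, Kronecker's lemma and (N) yield
\begin{equation}\label{good}
\liminf_n\Pi_n^{-1}\sum_{k\le n}\pi_k\one_{E_k}\ge q\quad\text{a.s.}
\end{equation}
We claim that there is an a.s.\ finite random variable $\kappa$ such that
\begin{equation}\label{bad}
\liminf_n\Pi_n^{-1}\sum_{k\le n}\pi_k\one\{\pi_kg_k>M\}\le\frac{\kappa}{M}\quad\text{for all }M\ge1.
\end{equation}
Under (G1) we can take $\kappa=\liminf_n\Pi_n^{-1}\sum_{k\le n}\pi_k^2\|X_k\|^2$, since $E\kappa\le1$ by Fatou's lemma. Under (G2) we use $A_k\ge A_{k-L}+k^{-2}X_k\otimes X_k$, which gives
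$$\sum_{k\le n}\log(1+g_k/k^2)\le\sum_{k\le n}\big(\log\det A_k-\log\det A_{k-L}\big)\le L\log\det A_n.$$
If $k\ge M$ and $g_k>Mk$, then $\log(1+g_k/k^2)\ge M/(2k)$. Hence \eqref{bad} holds with $\kappa=2L\liminf_n\log\det A_n/\log n$. This is finite, because $A_n$ is dominated by the operator in (G2).

Choose $M>\max\{1,2\kappa/q\}$. By \eqref{good} and \eqref{bad}, the sum of $\pi_k$ over the indices for which $E_k$ occurs and $\pi_kg_k\le M$ is infinite. For these indices $k+g_k\le(1+M)/\pi_k$, so \eqref{series} diverges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We verify that the weighted sample satisfies \eqref{two} almost surely.

The errors of the pairs $(X_k/k,Y_k/k)$ satisfy $E\sum_k\|\varepsilon_k/k\|^2<\infty$. On $\{\tau_t<\infty\}$, the error of $(X^{[t]},Y^{[t]})$ equals
$$\varepsilon^{[t]}=\sum_{k>t^2}w_k\one\{\tau_t\ge k\}\varepsilon_k.$$
The factor $w_k\one\{\tau_t\ge k\}$ is $\cF_k$-measurable and bounded in absolute value by $1/k$. By (M), the series is an $L^2$-bounded martingale and $E\|\varepsilon^{[t]}\|^2\le\sigma^2/t^2$. Summing over $t$ proves the first condition in \eqref{two}.

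For the second condition, discard the null set on which some run with $P(\tau_t<\infty)=1$ fails to stop. This set does not depend on $v$. Let $v\ne0$. If $\sum_kk^{-2}\ip{v}{X_k}^2=\infty$, there is nothing to prove, so assume that this series converges. By Lemma~\ref{l:stop}, there is a pair $(u,\delta')$ with $\|u-v\|\le\delta'/4$ such that the infinitely many runs with $(u_t,\delta_t)=(u,\delta')$ all stop. For each of them $\|z_{\tau_t}-v\|\ge3\delta'/4$ and $u-r_{\tau_t}=X^{[t]}$. So \eqref{key} gives
$$2\ip{v}{X^{[t]}}\ge\frac{\delta'^2}{2}-\sum_{j>t^2}j^{-2}\ip{v}{X_j}^2.$$
The last sum tends to zero as $t\to\infty$. Therefore $\sum_{t:\tau_t<\infty}\ip{v}{X^{[t]}}^2=\infty$, and Lemma~\ref{l:red} applies.
\end{proof}

\subsection{Proofs of Theorem~\ref{t:sharp}(a) and Corollary~\ref{c:far}}

\begin{lem}\label{l:arh}
A non-degenerate ARH(1) model satisfies {\rm(M)} and {\rm(N)}.
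\end{lem}

\begin{proof}
Take $\cF_k=\sigma(X_1,\varepsilon_1,\ldots,\varepsilon_{k-1})$. Then (M) is clear. Given $v\ne0$, choose $L$ with $\Gamma(\Psi^*)^{L-1}v\ne0$. For $k>L$ we have $X_k=\Psi^LX_{k-L}+\eta$, where $\eta=\sum_{j<L}\Psi^j\varepsilon_{k-1-j}$ is independent of $\cF_{k-L}$. The law of $\eta$ does not depend on $k$, and $\ip{v}{\eta}$ has positive variance. Hence there are $a<a'$ and $T,q>0$ such that each of the events
$$\{\ip{v}{\eta}\le a,\ \|\eta\|\le T\},\qquad\{\ip{v}{\eta}\ge a',\ \|\eta\|\le T\}$$
has probability at least $q$. Let $\delta=(a'-a)/(2+2T)$, $\|z-v\|\le\delta$ and $m\in\mathbb R$. If $m+(a+a')/2\ge0$, then $m+\ip{z}{\eta}\ge\delta$ on the second event. Otherwise $m+\ip{z}{\eta}\le-\delta$ on the first. Applying this conditionally on $\cF_{k-L}$, with $m=\ip{z}{\Psi^LX_{k-L}}$, gives (N).
\end{proof}

Theorem~\ref{t:sharp}(a) follows from Lemma~\ref{l:arh} and Theorem~\ref{t:main} with (G1).

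\begin{proof}[Proof of Corollary~\ref{c:far}]
Case (a) is case (c) with $Q=0$. In case (b), the part of the spectrum on the unit circle consists of finitely many isolated eigenvalues of finite algebraic multiplicity. Their Riesz projection $R$ has finite rank, $\|\Psi^kR\|_\cL$ grows at most polynomially, and $\|\Psi^k(I-R)\|_\cL\to0$. So (c) holds, with $Q$ the orthogonal projection onto the range of $R$.

Assume (c). By conditioning we may take $X_1$ non-random. From $X_k=\Psi^{k-1}X_1+\sum_{j=0}^{k-2}\Psi^j\varepsilon_{k-1-j}$ we see that $E\|X_k\|^2$ grows at most polynomially and that $E\|(I-Q)X_k\|^2=O(k)$. Fischer's inequality bounds the determinant of a positive definite matrix by the product of the determinants of its diagonal blocks. It gives
$$\log\det\Big(I+\sum_{k\le n}\frac{X_k\otimes X_k}{k^2}\Big)\le\mathrm{rank}(Q)\log\Big(1+\sum_{k\le n}\frac{\|X_k\|^2}{k^2}\Big)+\sum_{k\le n}\frac{\|(I-Q)X_k\|^2}{k^2}.$$
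By Jensen's inequality the right side has expectation $O(\log n)$. Fatou's lemma yields (G2), and Theorem~\ref{t:main} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{t:sharp}(b)}

We construct two mixtures of ARH(1) models, with $\ip{\Psi e}{e}=0$ and $\ip{\Psi e}{e}=1/8$, that cannot be told apart. In each model, one coordinate of the process is a scalar autoregression with a deterministic forcing term. In the mixture, the forcing term cancels the autocorrelation of this coordinate. The difficulty is that the same entries of $\Psi$ determine both the forcing term and the autoregressive coefficients. The following lemma allows us to resolve this circularity in stages.

Let $\Theta=\{\theta\in\ell^1:\|\theta\|_1\le1/4\}$. For $\theta\in\Theta$ and a real sequence $\zeta=(\zeta_k)_{k\ge1}$, define
$$(T_\theta\zeta)_k=\zeta_k-\sum_{j=1}^{k-1}\theta_j\zeta_{k-j}.$$
The inverse of $T_\theta$ is again a one-sided convolution, and its coefficients have $\ell^1$-norm at most $4/3$. On $\ell^2$, the operator $\Sigma_\theta=4T_\theta T_\theta^*-I$ satisfies $\frac54I\le\Sigma_\theta\le7I$. Let $R_\theta$ be its lower triangular Cholesky factor, so that $R_\theta R_\theta^*=\Sigma_\theta$. The leading $n\times n$ blocks of $T_\theta$, $\Sigma_\theta$ and $R_\theta$ depend only on $\theta_1,\ldots,\theta_{n-1}$.

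Let $\nu$ and $\xi$ be independent sequences of i.i.d.\ standard normal variables, and set
\begin{equation}\label{zeta}
\zeta^\theta=T_\theta^{-1}(R_\theta\nu+\xi).
\end{equation}
Write $\sP_0$ for the law of an i.i.d.\ $N(0,4)$ sequence and $d_{\rm TV}$ for the total variation distance.

\begin{lem}\label{l:gauss}
For each fixed $\theta\in\Theta$, the sequence $\zeta^\theta$ has law $\sP_0$. Let $\mathsf Q_{\theta,y}$ be the law of $\zeta^\theta$ when $(\nu_1,\ldots,\nu_n)$ is held fixed at $y\in\mathbb R^n$. For all $n$ and $y$, the map $\theta\mapsto\mathsf Q_{\theta,y}$ is continuous from $(\Theta,\|\cdot\|_1)$ to the total variation metric.
\end{lem}

\begin{proof}
We omit the index $\theta$. The covariance of $\zeta$ is $T^{-1}(\Sigma+I)(T^*)^{-1}=4I$, which is the first assertion.

Let $G=R\nu$. The cross covariance of $G$ and $\zeta$ is $\Sigma(T^*)^{-1}$. Hence, given $\zeta$, the sequence $G$ is Gaussian with mean $(T-\frac14(T^*)^{-1})\zeta$ and covariance $\Sigma(\Sigma+I)^{-1}\ge\frac59I$. These operators depend norm continuously on $\theta$. So does the invertible leading block of $R$, which maps $(\nu_1,\ldots,\nu_n)$ to $(G_1,\ldots,G_n)$.

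Consequently, given $\zeta$, the vector $(\nu_1,\ldots,\nu_n)$ has a non-degenerate normal density $f_\theta(y\mid\zeta)$. Its covariance matrix is continuous in $\theta$, and its mean is continuous in $\theta$ as an element of $L^2(\sP_0)$. Thus $\theta\mapsto f_\theta(y\mid\cdot)$ is continuous in $\sP_0$-probability. By Bayes' formula,
$$\frac{d\mathsf Q_{\theta,y}}{d\sP_0}=\frac{f_\theta(y\mid\cdot)}{\varphi_n(y)},$$
where $\varphi_n$ is the standard normal density on $\mathbb R^n$. This holds for every $y$, since the measures defined by the two sides are weakly continuous in $y$. Scheff\'e's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}(b)]
Replace $b_k$ by $\min_{j\le k}b_j(k-j+1)^2$. The new sequence is no larger than the old one, is non-decreasing, and still has summable reciprocals. We may therefore assume that
\begin{equation}\label{reg}
b_{k+i}\le(i+1)^2b_k\qquad(k\ge1,\ i\ge0).
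\end{equation}

\noindent
{\em Step 1: a weighted shift.} Let $e_1,e_2,\ldots$ be an orthonormal basis of $H$ and let $e=e_1$. For $m\ge1$ put $s_m=2^m-1$. We call $\{s_m+k:1\le k\le2^m\}$ the $m$-th {\em block}. The blocks partition $\{2,3,\ldots\}$. The {\em windows} $W_1=\{1,2\}$ and $W_m=\{2^{m-1}+1,\ldots,2^m\}$, $m\ge2$, partition the time axis. Define
$$a_{m,k}=\sqrt{b_k}\,\min\{1,2^{1-m}k\},\qquad\alpha_1=1,\qquad\alpha_{s_m+k}=\omega_ma_{m,k}\quad(1\le k\le2^m).$$
Note that $a_{m,k}=\sqrt{b_k}$ for $k\in W_m$. The numbers $1=\omega_0\ge\omega_1\ge\cdots>0$ will be chosen in Step 2. We always take $\omega_m$ so small that
\begin{equation}\label{small}
\max_{1\le k\le2^m}\alpha_{s_m+k}\le2^{-m}\min_{j\le s_m}\alpha_j.
\end{equation}
Then $\sum\alpha_j^2\le2$. Let $Se_j=(\alpha_{j+1}/\alpha_j)e_{j+1}$. The ratio $\alpha_{j+i}/\alpha_j$ is at most $(i+1)^2$ within a block, by \eqref{reg}, and at most one otherwise, by \eqref{small}. Hence $\|S^i\|_\cL\le(i+1)^2$. The initial value is $x=\sum_ma_{m,1}e_{s_m+1}\in H$, and
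\begin{equation}\label{orbit}
S^{k-1}x=\sum_{m\ge1}\omega_m^{-1}\alpha_{s_m+k}\,e_{s_m+k}.
\end{equation}
The terms with $k\le2^m$ contribute $\sum_{m:2^m\ge k}a_{m,k}^2\le3b_k$ to the squared norm. By \eqref{small}, each of the other terms contributes at most $a_{m,1}^2$. Thus
\begin{equation}\label{orbitnorm}
\|S^{k-1}x\|^2\le3b_k+\|x\|^2.
\end{equation}

\noindent
{\em Step 2: random coefficients.} We perform the following construction for both $\vartheta=0$ and $\vartheta=1/8$, with the same $\omega_m$. Start with $\theta^{(0)}=(\vartheta,0,0,\ldots)$. Given $\theta^{(m-1)}$, let
$$G_k=(R_{\theta^{(m-1)}}\nu)_k,\qquad k\in W_m.$$
We say that stage $m$ {\em succeeds} if
\begin{equation}\label{succ}
\omega_m\sum_{k\in W_m}|G_k|\le2^{-m-3}\omega_{m-1}.
\end{equation}
In this case we obtain $\theta^{(m)}$ from $\theta^{(m-1)}$ by setting the entry with index $s_m+k$ equal to $\omega_mG_k$, for each $k\in W_m$. Otherwise $\theta^{(m)}=\theta^{(m-1)}$.

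Each $\theta^{(m)}$ belongs to $\Theta$ and is a function of $\nu_1,\ldots,\nu_{2^m}$. Let $\theta\in\Theta$ be the limit. It agrees with $\theta^{(m-1)}$ at all indices below $2^m$, so that $G=R_\theta\nu$.

Let $\sP_m^\vartheta$ and $\sP_\infty^\vartheta$ be the laws of \eqref{zeta} with the random parameters $\theta^{(m)}$ and $\theta$, respectively. By Lemma~\ref{l:gauss}, $\sP_0^\vartheta=\sP_0$. Conditioning on $y=(\nu_1,\ldots,\nu_{2^m})$ gives
$$d_{\rm TV}(\sP_m^\vartheta,\sP_{m-1}^\vartheta)\le\int d_{\rm TV}\big(\mathsf Q_{\theta^{(m)}(y),y},\mathsf Q_{\theta^{(m-1)}(y),y}\big)\varphi_{2^m}(y)\,dy.$$
Keep $\omega_1,\ldots,\omega_{m-1}$ fixed and let $\omega_m\to0$. Then $\theta^{(m)}(y)\to\theta^{(m-1)}(y)$ for every $y$. By Lemma~\ref{l:gauss} and dominated convergence, the integral tends to zero. The probability that stage $m$ fails also tends to zero. We choose $\omega_m$ so that both quantities are at most $2^{-m-3}$, for both values of $\vartheta$.

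The laws $\sP_\infty^\vartheta$ and $\sP_m^\vartheta$ agree on the first $2^{m+1}$ coordinates. Therefore, for every event $A$ that depends on finitely many coordinates,
\begin{equation}\label{close}
|\sP_\infty^{1/8}(A)-\sP_\infty^0(A)|\le2\sum_{m\ge1}2^{-m-3}=\frac14.
\end{equation}
The leading blocks of $R_\theta$ have squared norm at most $7$, so $\sum_{k\le n}G_k^2\le7\sum_{k\le n}\nu_k^2$ for all $n$. Since $1/b_k$ is non-increasing and summable, partial summation gives
$$\sum_kG_k^2/b_k\le7\sum_k\nu_k^2/b_k<\infty\quad\text{a.s.}$$
Call $\nu$ {\em good} if this series converges and all stages succeed. For each $\vartheta$, this has probability at least $7/8$.\medskip

\noindent
{\em Step 3: the ARH(1) models.} Fix $\vartheta$ and a good $\nu$, and put $\beta_j=\theta_j/\alpha_j$. Then $\beta_1=\vartheta$, $\beta_{s_m+k}=G_k/\sqrt{b_k}$ for $k\in W_m$, and all other entries vanish. Hence $\beta=\sum\beta_je_j\in H$. Consider \eqref{arh} with
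$$\Psi=S+\beta\otimes e,\qquad X_1=x,\qquad\varepsilon_k=\xi_ke.$$
We have $\ip{\Psi e}{e}=\vartheta$. The model is non-degenerate, because $\Psi^{j-1}e-\alpha_je_j$ lies in the span of $e_1,\ldots,e_{j-1}$.

Let $\zeta_k=\ip{X_{k+1}}{e}$ and $f_k=\ip{\beta}{S^{k-1}x}$. Then $X_{k+1}=SX_k+\zeta_ke$ and $\zeta_k=\ip{\beta}{X_k}+\xi_k$. By induction,
\begin{equation}\label{state}
X_k=S^{k-1}x+\sum_{j=1}^{k-1}\alpha_j\zeta_{k-j}e_j,\qquad\zeta=T_\theta^{-1}(f+\xi).
\end{equation}
By \eqref{orbitnorm}, $f_k=O(\sqrt{b_k})$, and so $E\zeta_k^2=O(b_k)$. Together with $\sum\alpha_j^2\le2$, this gives $E\|X_k\|^2=O(b_k)$. Applying \eqref{state} with $\xi=0$ and an arbitrary unit vector in place of $x$, we also obtain $\|\Psi^k\|_\cL=O(k^2)$. Thus the model belongs to the class in the theorem.

By \eqref{orbit}, $f_k=\sum_m\theta_{s_m+k}/\omega_m$. Among the terms with $k\le2^m$, only the one with $k\in W_m$ can be non-zero, and it equals $G_k$. Hence $f=G+\mu$, where $\mu_k=\sum_{m:2^m<k}\theta_{s_m+k}/\omega_m$. In this sum the index $s_m+k$ lies in a block later than the $m$-th. So \eqref{succ} yields
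$$\|\mu\|_1\le\sum_{m\ge1}\omega_m^{-1}\sum_{l>m}2^{-l-3}\omega_{l-1}\le\sum_{m\ge1}2^{-m-3}<\infty.$$
In particular $\mu\in\ell^2$. By the Cameron--Martin theorem, the law of $\zeta$ in our model is equivalent to the law of $T_\theta^{-1}(G+\xi)$ with $\nu$ fixed. The latter is the conditional law of \eqref{zeta} given $\nu$.\medskip

\noindent
{\em Step 4: conclusion.} The operator $S$ and the vector $x$ are common to all these models. By \eqref{state}, an estimator based on $X_1,\ldots,X_{n+1}$ is therefore a fixed function $\hat\vartheta_n$ of $\zeta_1,\ldots,\zeta_n$. Suppose that it is consistent in probability for all the models of Step 3. Convergence in probability is preserved under a change to an equivalent measure. Thus, conditionally on each good $\nu$, we have $\hat\vartheta_n\to\vartheta$ in probability under \eqref{zeta}. Integrating over $\nu$ gives
$$\liminf_n\sP_\infty^{1/8}(\hat\vartheta_n>1/16)\ge\frac78,\qquad\limsup_n\sP_\infty^0(\hat\vartheta_n>1/16)\le\frac18.$$
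This contradicts \eqref{close}.
\end{proof}

\subsection{Proofs of Propositions~\ref{p:white} and~\ref{p:fixed}}

\begin{proof}[Proof of Proposition~\ref{p:white}]
Suppose that $\hat m_n$ exists. Let $0<q_j\le2^{-j-1}$. Consider the Markov chain on $\{0,1,2,\ldots\}$ that jumps from $0$ to $j\ge1$ with probability $q_j$, jumps from $j$ to $0$ with probability $2^jq_j$, and otherwise stays where it is. It is irreducible and aperiodic, with stationary probabilities $2^{-j-1}$, $j\ge0$. We start it in its stationary law.

Let $\sigma_k$ be i.i.d.\ symmetric signs, independent of the chain, and let $d=\sum_{j\ge1}2^{-j}e_j$. Set $(X_k,Y_k)=\sigma_k(d,1)$ in state $0$, and $(X_k,Y_k)=\sigma_k(e_j,-1)$ in state $j\ge1$. The $Y_k$ are i.i.d.\ signs and $EY_lX_k=0$ for all $k,l$. So this {\em full model} is admissible, with $\Psi=0$.

Let {\em model $J$} be the stationary version on $\{0,\ldots,J-1\}$ obtained by setting $q_j=0$ for $j\ge J$. It is admissible with zero errors, since $Y_k=\ip{\beta}{X_k}$ for
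$$\beta=-\sum_{j<J}e_j+2^J\Big(1+\sum_{j<J}2^{-j}\Big)e_J.$$
It depends only on $q_1,\ldots,q_{J-1}$, and $|\Psi(X_{n+1})|=1$ in this model. We can thus choose $n_J>n_{J-1}$ such that in model $J$, given that the chain starts at $0$, the event $|\hat m_{n_J}|\ge1/2$ has probability at least $3/4$. Then we put $q_J=2^{-J-3}/n_J$ and continue inductively.

Started at $0$, the full chain and the chain of model $J$ can be coupled so that they agree during $n_J$ steps, except with probability $n_J\sum_{j\ge J}q_j\le1/8$. Hence, in the full model, $P(|\hat m_{n_J}|\ge1/2)\ge\frac12(\frac34-\frac18)$ for all $J$. This contradicts $\Psi=0$.

For the i.i.d.\ case, let $(X_k,Y_k)$ equal $\sigma_k(d,1)$ with probability $1/2$, equal $\sigma_k(2^{-j-1}/q_j)^{1/2}(e_j,-1)$ with probability $q_j$, and equal zero otherwise. Second moments are finite and $EY_kX_k=0$. In model $J$, replace the outcomes with $j\ge J$ by zero. Again $Y_k=\ip{\beta}{X_k}$ there, so we can choose $n_J>n_{J-1}$ such that $|\hat m_{n_J}|\ge1/2$ has probability at least $3/8$ in model $J$. With $q_J$ as before, this probability is at least $3/8-(n_J+1)\sum_{j\ge J}q_j\ge1/8$ in the full model, a contradiction.
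\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:fixed}]
Suppose that $\sum_k\ip{v}{X_k}^2<\infty$ for some $v\ne0$. Take a unit vector $y\in H_2$ and $\varepsilon_k=\xi_ky$ with i.i.d.\ standard normal $\xi_k$. By the Cameron--Martin theorem, the operators $\Psi=0$ and $\Psi=v\otimes y$ give equivalent laws. So no consistent estimator exists.

Conversely, assume the condition and let $V_n=\sum_{k\le n}X_k\otimes X_k$. By the first assertion of Lemma~\ref{l:red}, $(I+t^{-2}V_n)^{-1}\to0$ strongly for each $t\ge1$. Let $u_t$ run through an orthonormal basis, visiting each element infinitely often. Choose $n_t\ge t$ such that $z_t=(I+t^{-2}V_{n_t})^{-1}u_t$ has norm at most $1/t$. Put $w_k=t^{-2}\ip{z_t}{X_k}$ and $(x_t,y_t)=\sum_{k\le n_t}w_k(X_k,Y_k)$. Then
$$x_t=u_t-z_t,\qquad\sum_{k\le n_t}w_k^2=t^{-2}\ip{z_t}{u_t-z_t}\le t^{-2}.$$
The first relation gives $\sum_t\ip{v}{x_t}^2=\infty$ for all $v\ne0$. The second gives $E\sum_t\|y_t-\Psi(x_t)\|^2<\infty$. Lemma~\ref{l:red}, applied with $\cJ_n=\{t:n_t\le n\}$, finishes the proof.
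\end{proof}

\end{document}
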